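\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title[Curves with the equiangular chord property]{On curves with the equiangular chord property on the sphere and in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex curve is a Gutkin curve with contact angle $\alpha$ if every chord that leaves it at the angle $\alpha$ returns at the same angle. Aougab, Sun, Tabachnikov and Wang found a necessary condition for a circle in $\Sp$ or $\Hy$ to have a non-trivial infinitesimal deformation through such curves. We show that their condition is sufficient for an actual deformation. We also show that in both geometries every angle $\alpha$ is the contact angle of non-circular Gutkin curves, with almost every possible rotation number.

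In $\Hy$ we classify all smooth Gutkin curves in terms of the spectrum of Hill's operator, and we determine exactly which rotation numbers force the curve to be a circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a closed convex curve in the Euclidean plane $\mathbb E^2$, the unit sphere $\Sp$ or the hyperbolic plane $\Hy$. Our curves are $C^\infty$ and oriented counterclockwise, and convex curves have positive geodesic curvature. Fix $\alpha\in(0,\pi)$. For $x\in\gamma$, let $xy$ be the chord that meets the arc from $x$ to $y$ at the angle $\alpha$ at $x$. One calls $\gamma$ a \emph{Gutkin curve} with \emph{contact angle} $\alpha$ if the angle at $y$ is always $\alpha$ as well, and $x\mapsto y$ is an orientation-preserving diffeomorphism. The billiard map then has an invariant curve on which the angle of reflection is constant. We write the rotation number of $x\mapsto y$ as $c/\pi$ and call $c$ the \emph{rotation angle}.

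\begin{question}
Which angles $\alpha$ and $c$ occur for Gutkin curves other than circles?
\end{question}

The case $\alpha=c=\pi/2$ is that of curves of constant width, which are plentiful in all three geometries \cite{Le}. Exchanging $x$ and $y$ replaces $(\alpha,c)$ by $(\pi-\alpha,\pi-c)$. So we may take $\alpha$ acute, which is equivalent to $c<\pi/2$.

In $\mathbb E^2$ one has $c=\alpha$, and Gutkin \cite{Gu} proved that a non-circular curve exists exactly when
\begin{equation}\label{gutkin}
k\tan c=\tan kc\quad\text{for some integer } k\ge2 .
\end{equation}
There are countably many such angles, and none is a rational multiple of $\pi$ \cite{Cy}. For a circle of radius $R$ one has
\begin{equation}\label{circle}
\cot c=\cos R\cot\alpha\ \text{ in }\Sp,\qquad \cot c=\cosh R\cot\alpha\ \text{ in }\Hy .
\end{equation}
Aougab, Sun, Tabachnikov and Wang \cite{ASTW} proved that if this circle has a non-trivial infinitesimal deformation through Gutkin curves with contact angle $\alpha$, then $c$ satisfies \eqref{gutkin}. They left the non-linear equation unsolved, and we know of no earlier non-circular example with $\alpha\ne\pi/2$ in either geometry. We begin with a strong converse of their theorem.

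\begin{theorem}\label{deform}
Let $\alpha$ be acute, and suppose that the angle \eqref{circle} of a circle in $\Sp$ or $\Hy$ satisfies \eqref{gutkin}. Then the circle belongs to a real-analytic family $\gamma_\eps$ of $k$-fold symmetric Gutkin curves with contact angle $\alpha$, whose curvature is non-constant to first order in $\eps$.
\end{theorem}

The next theorem answers Question 1 completely for $\alpha$, and up to a null set for $c$.

\begin{theorem}\label{almostall}
Let $\alpha$ be acute. Put $I_\alpha=(\alpha,\pi/2)$ for $\Sp$ and $I_\alpha=(0,\alpha)$ for $\Hy$. Every Gutkin curve with contact angle $\alpha$ has its rotation angle in $I_\alpha$. The rotation angles of the non-circular ones contain an open subset of $I_\alpha$ of full measure. In particular, in both geometries every $\alpha\in(0,\pi)$ is the contact angle of a non-circular Gutkin curve.
\end{theorem}

In $\Hy$ we can say exactly which rotation angles occur. Gutkin's equation turns into an inequality.

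\begin{theorem}\label{rotation}
Let $0<c<\pi/2$. A non-circular Gutkin curve with rotation angle $c$ exists in $\Hy$ if and only if there is an integer $k$ such that
\begin{equation}\label{ineq}
kc>\pi\quad\text{and}\quad k\tan c<\tan kc<\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{list}
Let $n\ge3$. All Gutkin curves in $\Hy$ with rotation number $1/n$ are circles if and only if $n\in\{3,4,5,6,7,8,10,12,14\}$.
\end{corollary}

Theorem \ref{rotation} comes from a description of all Gutkin curves in $\Hy$. Let $V$ be a smooth real $\pi$-periodic function, and let $\Sigma$ be the spectrum of $-d^2/dt^2+V$ on the line. Number the gaps of $\Sigma$ by $j=1,2,\dots$, counting closed gaps. For $E<\min\Sigma$, let $\omega_j$ be the harmonic measure at $E$, in $\C\setminus\Sigma$, of the part of $\Sigma$ to the left of the $j$th gap. Call $V$ \emph{$c$-admissible} if its first gap is closed and located at $0$, and for some $E$
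\begin{equation}\label{admissible}
\frac\pi2\,\omega_j\equiv jc \pmod \pi\qquad\text{for $j=1$ and for every open gap $j$.}
\end{equation}

\begin{theorem}\label{classify}
Let $0<c<\pi/2$.
\begin{enumerate}
\item Gutkin curves in $\Hy$ with rotation angle $c$ and a marked point, up to orientation-preserving isometry, are in bijection with the pairs $(V,\alpha)$ in which $V$ is $c$-admissible and the contact angle $\alpha$ lies in a certain non-empty interval $(\alpha_0(V,c),\pi/2)$. Circles correspond to potentials without open gaps.
\item The spectrum of a $c$-admissible potential is determined by $c$ and the set of indices of its open gaps.
\item For almost every $c$, every finite number of open gaps occurs.
\item For a dense set of $c$, there are $c$-admissible potentials with infinitely many open gaps whose Gutkin curves are smooth but not analytic.
\end{enumerate}
\end{theorem}

Admissibility depends only on the spectrum, and the potentials with a given spectrum form a torus with one circle factor per open gap \cite{MT}. So Gutkin curves in $\Hy$ come in families of arbitrarily large dimension. On the sphere we do not obtain a classification, and we do not determine the exceptional set in Theorem \ref{almostall}.

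The closest earlier work concerns related problems. The equation found in \cite{ASTW} also governs bicycle curves and floating bodies in the plane \cite{Ta}, for which Wegner found solutions in elliptic functions \cite{We}. Bialy, Mironov and Shalom \cite{BMS} turned these into magnetic Gutkin billiards in $\mathbb E^2$. The curves of Section \ref{sec:exist} are analogs of Wegner's. The potentials of Section \ref{sec:hill} are those of the self-B\"acklund centroaffine curves of Bialy, Bor and Tabachnikov \cite{BBT}. These authors constructed the one-gap (Lam\'e) examples and proved rigidity for the angles $\pi/3$ and $\pi/4$ in their setting. We also use Darboux transformations as in \cite{VS}, and harmonic measures as phases in the spirit of \cite{SY}. The function $U$ of Section \ref{sec:obstacle} was suggested by the Ronkin function of a Harnack curve \cite{KO}.

\section{The Gutkin property in a moving frame}\label{sec:frame}

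For $\Sp$ put $K=1$, $\sn=\sin$, $\cs=\cos$. For $\Hy$ put $K=-1$, $\sn=\sinh$, $\cs=\cosh$. Let $b=\cot\alpha$.

Identify the unit tangent bundle with the group of orientation-preserving isometries. Let $X$ and $Z$ be the elements of its Lie algebra such that right multiplication by $e^{rX}$ moves a unit vector the distance $r$ along its geodesic, and right multiplication by $e^{rZ}$ turns it through the angle $r$. Put $Y=[Z,X]$ and $Z_r=\cs r\,Z+\sn r\,Y$. Then $[Z,Y]=-X$ and $[X,Y]=KZ$, so
\[
\Ad(e^{-rZ})X=\cos r\,X-\sin r\,Y,\qquad \Ad(e^{-rX})Z_q=Z_{q+r}.
\]

Let $F$ be the unit tangent vector of a convex curve with arc length $s$ and curvature $\kappa$. Then $F^{-1}dF=(X+\kappa Z)\,ds$, and the logarithmic derivative of $Fe^{\pm\alpha Z}$ is
\begin{equation}\label{turned}
(\cos\alpha\,X\mp\sin\alpha\,Y+\kappa Z)\,ds .
\end{equation}
Following \cite{ASTW}, define a function $f>0$ and a parameter $t$ by
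\[
\kappa=\sin\alpha\,\frac{\cs f}{\sn f},\qquad dt=\frac{\sin\alpha}{\sn f}\,ds .
\]
On $\Sp$ we take $f<\pi/2$. In $\Hy$ the definition requires $\kappa>\sin\alpha$. Let $T$ be the period of $t$. Now \eqref{turned} equals $(b\sn f\,X+Z_{\mp f})\,dt$. Hence, with $C_\pm=Fe^{\pm\alpha Z}e^{\pm fX}$,
\begin{equation}\label{frames}
F^{-1}F'=\frac{\sn f}{\sin\alpha}X+\cs f\,Z,\qquad C_\pm^{-1}C_\pm'=(b\sn f\pm f')X+Z .
\end{equation}

The necessity in the next statement is essentially contained in \cite{ASTW}.

\begin{proposition}\label{criterion}
A closed convex curve is a Gutkin curve with contact angle $\alpha$ if and only if $f$ is defined on it and, for a constant $\sigma\in(0,T)$,
\begin{equation}\label{main}
C_+(t)=C_-(t+\sigma)\quad\text{for all }t.
\end{equation}
In this case $c=\pi\sigma/T$.
\end{proposition}

\begin{proof}
Let $L$ be the length of the chord, and mark quantities at its far end by a tilde. The Gutkin property reads
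\begin{equation}\label{chord}
Fe^{\alpha Z}e^{LX}=\tilde Fe^{-\alpha Z}.
\end{equation}
It follows from \eqref{main}, with $L=f(t)+f(t+\sigma)$.

Conversely, take the logarithmic derivative of \eqref{chord}. Its $Y$-component is $\kappa\sn L-\sin\alpha\cs L=\sin\alpha\,d\tilde s/ds>0$. In $\Hy$ this gives $\kappa>\sin\alpha$, so $f$ is defined. The $Y$- and $Z$-components together say that $Z_{L-f}\,dt=Z_{\tilde f}\,d\tilde t$. Therefore $d\tilde t=dt$ and $L=f+\tilde f$, and \eqref{chord} becomes \eqref{main}.
\end{proof}

\begin{proposition}\label{range}
If $\alpha$ is acute, then $c<\pi/2$ and $K(c-\alpha)>0$.
\end{proposition}

\begin{proof}
The chords that leave $\gamma(t)$ at the angles $\alpha$ and $\pi-\alpha$ end at $\gamma(t+\sigma)$ and $\gamma(t+T-\sigma)$. Hence $\sigma<T/2$.

Let $D$ be the region bounded by $\gamma$, and let $D_t$ be the closed cap bounded by the arc $[t,t+\sigma]$ and its chord. By the Gauss--Bonnet formula, the total curvature of this arc is $2\alpha-K|D_t|$, and that of $\gamma$ is $2\pi-K|D|$. Averaging over $t$ gives
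\begin{equation}\label{caps}
2(c-\alpha)=K\Big(\frac\sigma T|D|-\frac1T\int_0^T|D_t|\,dt\Big).
\end{equation}

Fix an interior point of $D$, and let $\mathcal T$ be the closed set of those $t$ for which $D_t$ contains it. By continuity, some chord through the point has ends $\gamma(t_0)$ and $\gamma(t_0+T/2)$. For $t\in\mathcal T$ the arc $[t,t+\sigma]$ contains one of these ends, so $t\in[t_0-\sigma,t_0]$ modulo $T/2$. The caps $D_t$ and $D_{t+T/2}$ are disjoint, so reduction modulo $T/2$ is injective on $\mathcal T$. Finally, neither $t_0$ nor $t_0+T/2$ lies in $\mathcal T$. Thus $\mathcal T$ has measure less than $\sigma$, and the bracket in \eqref{caps} is positive by Fubini's theorem.
\end{proof}

\section{Non-circular Gutkin curves in $\Sp$ and $\Hy$}\label{sec:exist}

Fix an acute angle $\alpha$. On a circle of radius $R$ the function $f$ is a constant $f_0$. The chords have length $2f_0$ and subtend the central angle $2c_0$, where $c_0$ is given by \eqref{circle}. In the parameter $t$ the circle is traversed with angular velocity $a=\cs f_0/\cs R$. Put
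\[
d=b\cs f_0=a\cot c_0 .
\]
The map $f_0\mapsto c_0$ is an analytic diffeomorphism onto $I_\alpha$.

By \eqref{frames}, condition \eqref{main} requires $x=f(t)$ and $y=f(t+\sigma)$ to satisfy
\begin{equation}\label{delay}
b\sn x+x'=b\sn y-y' .
\end{equation}
This holds along every solution of the Hamiltonian system
\[
x'=H_y,\quad y'=-H_x,\qquad H=-Kb(\cs x+\cs y)+W(x+y),
\]
whatever the function $W$. We take for $W$ the linear combination of $\sn$ and $\cs$ with
\[
W'(2f_0+r)=\frac{\delta^{-2}-d^2}{2d}\,\sn r-b\sn f_0\,\cs r,
\]
where $\delta$ is a parameter. Substitute
\[
x=f_0+\eps(\delta u-v),\qquad y=f_0+\eps(\delta u+v),\qquad t=\delta\tau,
\]
and write a dot for $d/d\tau$. The system becomes
\begin{align*}
\dot u&=b\cs(f_0+\eps\delta u)\,\frac{\sn\eps v}{\eps},\\
\dot v&=-\frac{1-\delta^2d^2}{2d}\,\frac{\sn 2\eps\delta u}{\eps\delta}
-\frac{\delta b}{\eps}\big(\sn(f_0+\eps\delta u)\cs\eps v-\sn f_0\cs2\eps\delta u\big).
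\end{align*}
The right-hand sides are analytic in all variables, also at $\eps=0$ and at $\delta=0$. Take the solution with $u(0)=d$ and $v(0)=0$. For $\eps=0$ it is $u=d\cos\tau$, $v=-\sin\tau$.

\begin{lemma}\label{shift}
For small $\eps$ this solution has a period $P$, and $y(\tau)=x(\tau+S)$. Here $P$ and $S$ are analytic in $(\eps,\delta,f_0)$, and for $\eps=0$ they equal $2\pi$ and $\pi-2\arctan\delta d$. Moreover,
\begin{equation}\label{PS}
P/2-S=2d\delta+O(\delta^2)\quad\text{as }\delta\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The system is invariant under $(u,v,\tau)\mapsto(u,-v,-\tau)$. Hence $y(\tau)=x(-\tau)$, and if $P/2$ is the simple zero of $v$ near $\pi$, then $P$ is a period. Let $S/2$ be the non-degenerate maximum point of $\delta u-v$ near $\pi/2-\arctan\delta d$. Both $P$ and $S$ are analytic by the implicit function theorem.

Let $\eps\delta\neq0$. We have $H=A_1\cs y+A_2\sn y+A_3$ with coefficients depending only on $x$, so
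\[
x'^2=H_y^2=A_2^2+KA_1^2-K(H-A_3)^2 .
\]
Since $H$ is conserved, $x$ satisfies an equation $x'^2=Q(x)$, and hence $x''=Q'(x)/2$. So $x$ is symmetric about its critical point $S/2$, and $y(\tau)=x(-\tau)=x(\tau+S)$. The case $\eps\delta=0$ follows by continuity.

By these symmetries, $\dot v=\delta\dot u$ at $\tau=S/2$ and $\dot v=-\delta\dot u$ at $\tau=(P-S)/2$. For $\delta=0$ we have $\ddot v=-\dot u/d$, and $\eps v$ solves the pendulum equation $(\eps v)\ddot{}=-\sn\eps v$. Both instants then coincide with the turning point $P/4$, where $\dot u\ne0$. Subtracting the two relations gives \eqref{PS}.
\end{proof}

Put $f=x$ and define $F$ by \eqref{frames} with $F(0)=1$, regarding everything as a function of $\tau$. Then $F(\tau+P)=MF(\tau)$, where $M=F(P)$. By \eqref{delay}, the frames $C_+(\tau)$ and $C_-(\tau+S)$ have the same logarithmic derivative. Thus
\[
C_+(\tau)=g\,C_-(\tau+S)
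\]
for a constant isometry $g$, which commutes with $M$.

For $\eps=0$ put $\beta=a\delta$. The curve is then a circle, and $M$ and $g$ are the rotations about its center through the angles
\begin{equation}\label{angles}
\vartheta=2\pi\beta,\qquad \chi=2c_0-\beta\big(\pi-2\arctan(\beta\cot c_0)\big).
\end{equation}
Fix such a base point $(\beta_0,c_0)$ with $0\le\beta_0<1/2$, and let $2\pi r_0$ be the value of $\chi$ there. Note that $0<r_0<1/2$. Near the base point, $M=\exp(\delta N)$, where $N$ is analytic and generates the rotations about a point $O$. The isometry $g$ fixes $N$, so it is also a rotation about $O$. Thus the angles $\vartheta$ and $\chi$ are analytic functions of $(\eps,\delta,f_0)$, and $\vartheta=\delta\vartheta_1$ with $\vartheta_1$ analytic and positive.

\begin{proposition}\label{closing}
For $(\eps,\beta,r)$ near $(0,\beta_0,r_0)$, the equations $\vartheta=2\pi\beta$ and $\chi=2\pi r$ determine $\delta$ and $f_0$ as analytic functions. If $\beta=1/k$ and $r=n/k$ with positive integers $k,n$, the resulting curve is a $k$-fold symmetric Gutkin curve with contact angle $\alpha$ and rotation angle
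\begin{equation}\label{cformula}
c=\frac\pi k\Big(n+\frac SP\Big).
\end{equation}
It is not a circle when $\eps\ne0$.
\end{proposition}

\begin{proof}
In \eqref{angles} we have $\partial\vartheta/\partial\beta\ne0$, $\partial\vartheta/\partial c_0=0$, and
\[
\frac{\partial\chi}{\partial c_0}=2-\frac{2\beta^2}{\sin^2c_0+\beta^2\cos^2c_0}>0 .
\]
So the implicit function theorem applies. If $\beta=1/k$ and $r=n/k$, then $M^k=1$ and $g=M^n$. Hence the curve closes after time $kP$, and $C_+(\tau)=C_-(\tau+S+nP)$.

The curve has positive curvature, since $f$ is close to $f_0$. It consists of $k$ rotated copies of an arc that is close to the base circle, so on $\Sp$ it lies in the open hemisphere centered at $O$. Letting $\eps\to0$ deforms it to a circle traversed once. In the projective model, where geodesics are straight lines, it is therefore a closed plane curve with non-vanishing curvature and turning number one. So it is convex, and Proposition \ref{criterion} applies. Finally, $f$ is not constant for $\eps\ne0$.
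\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
Condition \eqref{gutkin} says that $kc_0-\arctan(k\tan c_0)=\pi n$ for an integer $n$. The left side is positive, so $n\ge1$, whence $kc_0>\pi$ and $k>2$. For $\beta_0=1/k$, formula \eqref{angles} gives $r_0=n/k$. Proposition \ref{closing} now provides the family. The first variation of $f$ is a constant plus $\delta d\cos\tau+\sin\tau$, so it is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almostall}]
The first assertion is Proposition \ref{range}. For the second, take any $c_0\in I_\alpha$ and $\beta_0=0$, so that $r_0=c_0/\pi$. By \eqref{PS} we have $P/2-S=\delta\,\Xi$, where $\Xi$ is analytic and equals $2d$ for $\delta=0$. Since $\delta=2\pi\beta/\vartheta_1$, formula \eqref{cformula} becomes
\begin{equation}\label{Gamma}
c=\frac{(2n+1)\pi}{2k}-\frac1{k^2}\,\Gamma\Big(\eps,\frac1k,\frac nk\Big),\qquad \Gamma(\eps,\beta,r)=\frac{2\pi^2\,\Xi}{P\vartheta_1}.
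\end{equation}

We compute $\Gamma(\eps,0,r_0)$. Here $\delta=0$, so $F\equiv1$ and $g=e^{\alpha Z}e^{2f_0X}e^{\alpha Z}$. This is the rotation through $2c_0$, so the parameter $f_0$ does not depend on $\eps$. Since $x=f_0-\eps v$ and $v$ is odd,
\[
N=\int_0^P\Big(\frac{\sn x}{\sin\alpha}X+\cs x\,Z\Big)d\tau
=P\,\overline{\cs\eps v}\,\Big(\frac{\sn f_0}{\sin\alpha}X+\cs f_0\,Z\Big),
\]
where the bar denotes the mean. Hence $\vartheta_1=aP\,\overline{\cs\eps v}$. The pendulum $\eps v$ starts from $0$ with velocity $-\eps$, so
\[
P=2\pi\big(1+K\eps^2/16+O(\eps^4)\big),\qquad \overline{\cs\eps v}=1-K\eps^2/4+O(\eps^4).
\]
Therefore
\[
\Gamma(\eps,0,r_0)=\cot c_0\,\big(1+K\eps^2/8+O(\eps^4)\big),
\]
which is not constant.

Let $\mathcal O$ be the interior of the set of rotation angles of non-circular Gutkin curves with contact angle $\alpha$. By \eqref{Gamma} and the continuity of $\Gamma$, there is a constant $C$ with the following property. Whenever $k$ is large and $n/k$ is close to $c_0/\pi$, the set $\mathcal O$ contains an interval of length $1/(Ck^2)$ within distance $C/k^2$ of $(2n+1)\pi/2k$.

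If $c_0/\pi$ is irrational, then by Chebyshev's theorem \cite[Theorem 440]{HW} there are pairs $(k,n)$ with arbitrarily large $k$ and $|kc_0/\pi-n-1/2|<3/k$. So $c_0$ is not a density point of $I_\alpha\setminus\mathcal O$. By Lebesgue's density theorem, $I_\alpha\setminus\mathcal O$ is a null set.
\end{proof}

\section{Gutkin curves in $\Hy$ and Hill's equation}\label{sec:hill}

We use the following standard facts about the equation $-y''+Vy=zy$, where $V$ is smooth, real and $\pi$-periodic; see \cite{Ma,MO,MT}. Let $M(z)$ be the monodromy and $\Delta(z)$ half its trace. Put $\Omega=\C\setminus\Sigma$ and $E_0=\min\Sigma$, and let $(E_j^-,E_j^+)$ be the gaps.

\begin{enumerate}
\item[(H1)] The function $\Delta^2-1$ has simple zeros at $E_0$ and at the ends of the open gaps, and double zeros at the closed gaps, where $M=\pm1$. All gaps are closed if and only if $V$ is constant. The first gap is closed and located at $0$ if and only if every non-zero solution of $u''=Vu$ is $\pi$-antiperiodic with one zero per period.

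\item[(H2)] One has $\Delta=\cos\pi\theta$, where $\theta=\xi+i\eta$ maps the upper half-plane $\C^+$ conformally onto the quadrant $\xi,\eta>0$ with slits $[j,j+ih_j]$ removed, and $\re\theta'>0$. The ray $(-\infty,E_0]$ goes to the imaginary axis, the bands of $\Sigma$ to the real axis, and the $j$th gap to the $j$th slit. The function $\eta$ extends to a positive harmonic function on $\Omega$ that vanishes on $\Sigma$. The sequences $h=(h_j)$ that occur are exactly the non-negative ones that decay faster than every power of $j$, and $h$ determines $\Sigma$ up to translation.

\item[(H3)] For $z\in\Omega$, let $\psi_\pm$ be the Floquet solutions that decay at $\pm\infty$, and put $m_\pm=\psi_\pm'/\psi_\pm$. For real $z$, the equation $m'+m^2=V-z$ has a real periodic solution of positive mean if and only if $z<E_0$, and $m_-$ is then the only one. On the circles $|z|=(n+\frac12)^2$, as $n\to\infty$, one has $m_\pm=\pm i\sqrt z+O(1)$ uniformly in $t$, where $\im\sqrt z\ge0$. Consequently $|\psi_\pm(t)/\psi_\pm(t-c)|\asymp e^{\mp c\eta}$ on these circles.
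\end{enumerate}

Let $0<c<\pi/2$. Call $V$ \emph{self-B\"acklund} with angle $c$ if its first gap is closed and located at $0$, and there are a number $\ell>0$ and a periodic function $w$ of positive mean such that
\begin{equation}\label{SB}
u(t-c)=\ell\,(wu-u')(t)\quad\text{for all solutions of }u''=Vu .
\end{equation}
Both $\ell$ and $w$ are determined by $V$ and $c$. Taking the Wronskian of two solutions in \eqref{SB} gives
\begin{equation}\label{riccati}
w'+w^2=V-E,\qquad E=-\ell^{-2}.
\end{equation}
Thus $E<E_0$ and $w=m_-(\cdot,E)$.

\begin{proposition}\label{dictionary}
Part (1) of Theorem \ref{classify} holds with ``$c$-admissible'' replaced by ``self-B\"acklund with angle $c$''.
\end{proposition}

\begin{proof}
The isometry group is $PSL_2(\mathbb R)$, with
\[
X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Given a Gutkin curve, put $\lambda=T/2\pi$ and rescale $t$ so that the period is $\pi$ and the marked point is $t=0$. The shift is then $c$. Lift $C_+$ to $SL_2(\mathbb R)$, and lift $C_-$ by the formula $C_-=C_+e^{-fX}e^{-2\alpha Z}e^{-fX}$. Let $u_\pm,v_\pm$ be the columns of $C_\pm$. By \eqref{frames},
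\begin{equation}\label{columns}
u_\pm'=p_\pm u_\pm-\lambda v_\pm,\quad v_\pm'=\lambda u_\pm-p_\pm v_\pm,\qquad p_\pm=\lambda b\sinh f\pm f'/2 .
\end{equation}
Hence $u_\pm''=(p_\pm'+p_\pm^2-\lambda^2)u_\pm$ and $\det(u_\pm,u_\pm')=-\lambda$. Write $p=p_+$ and define
\[
V=p'+p^2-\lambda^2,\qquad \ell=\frac{\sin\alpha}\lambda,\qquad w=p+\lambda be^{-f}.
\]
Both $p$ and $w$ have positive mean. Multiplying out the matrices gives
\begin{equation}\label{uminus}
u_-=e^{-f}\cos\alpha\;u_++\sin\alpha\;v_+=\ell\,(wu_+-u_+').
\end{equation}

The tangent vectors of a convex curve form a loop that generates the fundamental group of $PSL_2(\mathbb R)$. So in one period $u_+$ turns monotonically through the angle $\pi$ and arrives at $-u_+$. This means that the first gap of $V$ is closed and located at $0$. By \eqref{main}, $u_-(t)=\pm u_+(t-c)$. The sign is $+$, because the determinants of $u_-(t)$ and of $u_+(t-c)$ with $u_+(t)$ are both negative. Thus $V$ is self-B\"acklund.

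The curve can be recovered from $(V,\alpha)$. Indeed, $\lambda=\sin\alpha/\ell$, and with $z=-\lambda^2=E\sin^2\alpha$ we have
\begin{equation}\label{recover}
z<E_0,\qquad p=m_-(\cdot,z),\qquad \lambda b=\sqrt{z-E},\qquad e^{-f}=\frac{w-p}{\sqrt{z-E}} .
\end{equation}
In particular, $f$ is constant if and only if $V$ is.

Now let $V$ be any self-B\"acklund potential, and let $\alpha$ be an acute angle with $z=E\sin^2\alpha<E_0$. Define $\lambda$ and $p$ as above. Subtracting the two Riccati equations gives
\begin{equation}\label{difference}
(w-p)'+(w+p)(w-p)=z-E .
\end{equation}
Since $w+p$ has positive mean,
\[
\frac{w-p}{\sqrt{z-E}}=\sqrt{z-E}\int_{-\infty}^t\exp\Big(-\int_s^t(w+p)\Big)ds>0 .
\]
So \eqref{recover} defines a function $f$. The same computation, applied to any two energies below $E_0$, shows that $p$ decreases as $z$ increases. Hence $e^{-f}$ increases with $z$, and it tends to $0$ uniformly as $z\to E$. The conditions $z<E_0$ and $f>0$ therefore hold exactly for $\alpha$ in a non-empty interval $(\alpha_0,\pi/2)$.

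Take such an $\alpha$. Equation \eqref{difference} says that $p=\lambda b\sinh f+f'/2$. So the curve with this $f$, defined by \eqref{frames} in the rescaled parameter, satisfies \eqref{columns} and \eqref{uminus} with the given $V$, $\ell$ and $w$. By \eqref{SB}, $u_-(t)=u_+(t-c)$. It follows that $p_-(t)$ and $p_+(t-c)$ solve the same Riccati equation. Both have positive mean, so they are equal by (H3). Now \eqref{columns} gives $C_-(t)=C_+(t-c)$.

In one period $u_+$ turns through $\pi$, and $C_+$ changes sign. So the curve is closed and has turning number one. Its curvature is positive, so it is convex, as one sees in the Klein model. Proposition \ref{criterion} completes the proof.
\end{proof}

For $E<E_0$, let $\omega$ be the harmonic measure of $\Omega$ at $E$, and let $G$ be the Green function with pole at $E$. It is bounded outside a neighborhood of $E$. The gaps have finite total length, so $\infty$ is a regular boundary point and $G(z)=\int\log\frac{|z-x|}{|z-E|}\,d\omega(x)$; see \cite{Ra}. For $z\in\C^+$ put
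\begin{equation}\label{Phi}
\Phi(z)=\frac\pi2+\frac i2\int\log\frac{z-x}{z-E}\,d\omega(x),\qquad \phi=\re\Phi,
\end{equation}
with the argument taken in $(0,\pi)$. Then $\im\Phi=G/2$ and $0<\phi<\pi/2$. On the real line, $\phi(x)=\pi/2$ for $x<E$, and $\phi(x)=\frac\pi2\omega((-\infty,x])$ for $x>E$. In particular, $\phi=\frac\pi2\omega_j$ on the $j$th gap.

\begin{proposition}\label{spectral}
A potential is self-B\"acklund with angle $c$ if and only if it is $c$-admissible.
\end{proposition}

\begin{proof}
Suppose that $V$ is self-B\"acklund. By \eqref{riccati}, the Darboux transformation $y\mapsto wy-y'$ takes solutions for $V$ to solutions for $V-2w'$ with the same $z$, and it multiplies Wronskians by $z-E$. By \eqref{SB}, $(V-2w')(t)=V(t-c)$. Hence
\[
(By)(t)=(wy-y')(t+c)
\]
is an operator on the space of solutions. It is entire in $z$, real for real $z$, and commutes with $M$. Also $\det B=z-E$ and $B(0)=\ell^{-1}$.

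Let $\Lambda_\pm$ be the eigenvalues of $B$ on $\psi_\pm$. They are holomorphic in $\Omega$, and $\Lambda_+\Lambda_-=z-E$. Since $w=m_-(\cdot,E)$, it is $\Lambda_-$ that vanishes at $E$. On $\Sigma$ the eigenvalues of $B$ are complex conjugate. On the circles of (H3),
\[
|\Lambda_\pm|=|w-m_\pm|\,\Big|\frac{\psi_\pm(t)}{\psi_\pm(t-c)}\Big|\asymp|z|^{1/2}e^{\mp c\eta}.
\]
So the function $\log|\Lambda_+/\Lambda_-|+2c\eta-G$ is harmonic in $\Omega$, vanishes on $\Sigma$, and is bounded on these circles. By the maximum principle it is bounded, and hence zero. On $(E,E_0)$ the ratio $\Lambda_+/\Lambda_-$ is positive and $c\xi-\phi=0$. Therefore
\[
\Lambda_+/\Lambda_-=e^{2i(c\theta-\Phi)}\quad\text{in }\C^+ .
\]
On an open gap, $\Lambda_\pm$ are real with positive product. At $z=0$ their ratio is $1$. This gives \eqref{admissible}.

Conversely, suppose that $V$ is $c$-admissible, and define
\[
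\Lambda_\pm=\sqrt{z-E}\;e^{\pm i(c\theta-\Phi)}\quad\text{in }\C^+ .
\]
These functions are bounded near $E$, and $\Lambda_-(E)=0$. They are real on $(-\infty,E_0)$ and, by \eqref{admissible}, on the open gaps. So they extend to $\Omega$ by reflection, and crossing a band interchanges them. Let $\rho_\pm$ be the Floquet multipliers of $\psi_\pm$. The operator with eigenvalues $\Lambda_\pm$ on $\psi_\pm$ is
\[
B=\frac{\Lambda_++\Lambda_-}2+\frac{\Lambda_+-\Lambda_-}{\rho_+-\rho_-}\,(M-\Delta).
\]
It is holomorphic off the zeros of $(\rho_+-\rho_-)^2=4(\Delta^2-1)$. By (H1), it is $O(|z-z_0|^{-1/2})$ near a simple zero $z_0$, and $(M-\Delta)/(\rho_+-\rho_-)$ is bounded near a double zero. So $B$ is entire. At $z=0$ we have $c\theta=\Phi$, whence $B(0)=\sqrt{-E}=:\ell^{-1}$.

Write $(By)(t-c)=A_0(t,z)y(t)-A_1(t,z)y'(t)$. The coefficients are entire in $z$ and periodic in $t$. On the circles of (H3),
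\[
A_0-A_1m_\pm=\Lambda_\pm\frac{\psi_\pm(t-c)}{\psi_\pm(t)}=O(|z|^{1/2}).
\]
Hence $A_1=O(1)$ and $A_0=O(|z|^{1/2})$ there. By Liouville's theorem, neither depends on $z$. The map $y\mapsto A_0y-A_1y'$ multiplies Wronskians by $A_1^2z$ plus a term independent of $z$. Since $\det B=z-E$, we get $A_1=\pm1$.

At $z=0$ we obtain $u(t-c)=\ell(A_0u-A_1u')$. A pair of independent solutions $u$, viewed as a vector, turns through less than $\pi$ in time $c$, so $A_1=1$. Finally, $\Lambda_-(E)=0$ gives $A_0=m_-(\cdot,E)$, which has positive mean. Thus \eqref{SB} holds.
\end{proof}

Propositions \ref{dictionary} and \ref{spectral} prove part (1) of Theorem \ref{classify}.

\section{The spectra of Gutkin curves}\label{sec:obstacle}

It remains to solve the equations \eqref{admissible}. We shall do so by turning them into an obstacle problem in the $\theta$-plane. The key is a monotonicity property that holds for every $V$ and every $E<E_0$.

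\begin{lemma}\label{monotone}
The ratio $G/\eta$ is non-increasing on each open gap, and $\im(\Phi'/\theta')<0$ in $\C^+$.
\end{lemma}

\begin{proof}
Let $x_1<x_2$ lie in a gap. Let $s>0$ be such that $v=G-s\eta$ is positive at $x_2$. Every component of $\{v>0\}$ contains $E$, since on any other component $v$ would be a bounded harmonic function with zero boundary values. So a path in $\{v>0\}$ joins $E$ to $x_2$, and by symmetry we may take it in the closed upper half-plane. Together with its mirror image, it passes through $x_1$ or surrounds it. As $v$ is superharmonic in $\Omega$ and zero on $\Sigma$, the minimum principle gives $v(x_1)\ge0$. This proves the first claim.

By \eqref{Phi},
\[
(z-E)\,\Phi'(z)=\frac i2\int\frac{x-E}{z-x}\,d\omega(x).
\]
This has positive real part in $\C^+$, as does $\theta'$. So $\arg\Phi'-\arg\theta'$ is a bounded harmonic function in $\C^+$. Off a discrete set, its boundary values are $-\pi$ on $(-\infty,E)$, and $0$ on $(E,E_0)$ and on the bands.

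On an open gap, $\theta'=i\eta'$ and $\Phi'=iG'/2$. Let $x_j$ be the maximum point of $\eta$ there. To the left of $x_j$ we have $\arg\theta'=\pi/2$, so the boundary value is $0$ or $-\pi$. The first claim gives $G'(x_j)\le0$, and the last formula shows that $(z-E)G'$ decreases on the gap. So $G'<0$ to the right of $x_j$, and the boundary value there is $0$. Hence $\arg(\Phi'/\theta')\in(-\pi,0)$ in $\C^+$.
\end{proof}

From now on we regard $\phi$ and $G$ as functions of $\theta=\xi+i\eta$. By (H2), they depend only on the \emph{configuration} $(h,\mu)$, where $h$ is the sequence of heights and $i\mu=\theta(E)$. On the $j$th slit, $\phi$ has the constant value $\phi(j)=\frac\pi2\omega_j\in(0,\pi/2)$. On the imaginary axis it equals $0$ below $i\mu$ and $\pi/2$ above. For $h=0$ one has $\phi=\re\arctan(\theta/\mu)$. Define
\[
U(\xi+i\eta)=\int_0^\eta\phi(\xi+is)\,ds .
\]

\begin{proposition}\label{U}
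The function $U$ is continuous on the closed quadrant and has the following properties.
\begin{enumerate}
\item It vanishes on the real axis, equals $\frac\pi2\max(\eta-\mu,0)$ on the imaginary axis, and satisfies $\frac\pi2(\eta-\mu)\le U\le\frac\pi2\eta$.
\item It is superharmonic, and harmonic off the slits.
\item $U(j+i\eta)\ge\eta\,\phi(j)$, with equality exactly for $\eta\le h_j$.
\end{enumerate}
Moreover, $\phi(j)<j\phi(1)$ for $j\ge2$.
\end{proposition}

\begin{proof}
Off the slits, $U_\eta=\phi$ and $U_\xi=G/2\ge0$ by the Cauchy--Riemann equations. So $U$ is harmonic there, and (1) follows. By Lemma \ref{monotone}, $\phi_\eta>0$ and $G_\xi<0$ off the slits. The first of these inequalities gives (3).

At a given height on a slit, the value of $G$ on the left side is at least its value on the right side, because $G/\eta$ is non-increasing on the gap. So $U_\xi$ does not jump upwards across a slit. This gives (2), and it shows that $U$ is concave in $\xi$.

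Hence $\phi(\xi)=\lim_{\eta\to0}U/\eta$ is concave on the real axis, and $\phi(0)=0$. If $\phi(j)=j\phi(1)$, then $\phi$ is linear on $[0,1]$. Then $\Phi'/\theta'$ is a real constant, contrary to Lemma \ref{monotone}.
\end{proof}

\begin{lemma}\label{continuity}
If configurations $(h^{(n)},\mu^{(n)})$ converge termwise to a configuration $(h,\mu)$, then $\phi^{(n)}(j)\to\phi(j)$ for every $j$.
\end{lemma}

\begin{proof}
By reflection, $\Phi$ extends to the right half-plane with the segments $L_j=[j-ih_j,j+ih_j]$ removed. Thus $\phi$ is a bounded harmonic function there, with known values on the imaginary axis. It is constant on each $L_j$ and has zero flux around each $L_j$.

These properties determine $\phi$. Indeed, by Hopf's lemma, a non-constant harmonic function with the last two properties has no local extremum on $L_j$. The function $\xi$ also has these two properties. So the maximum principle in a wide vertical strip bounds the difference of two candidates by $\eps\xi$, for every $\eps>0$.

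From any subsequence, extract a further one along which $\phi^{(n)}$ converges locally uniformly off the $L_j$, and all the numbers $\phi^{(n)}(j)$ converge. The limit has zero fluxes. The boundary values on the imaginary axis and on the non-degenerate $L_j$ pass to the limit, by the usual barrier at a segment. If $L_j$ is a point, it is a removable singularity of the limit. In that case, for large $n$, the number $\phi^{(n)}(j)$ lies between the extreme values of $\phi^{(n)}$ on any given small circle about $j$. So the limit function is $\phi$, and $\phi^{(n)}(j)\to\phi(j)$.
\end{proof}

Let $\res{jc}\in[0,\pi)$ be the residue of $jc$ modulo $\pi$. Put
\[
\mathcal A(c)=\{j:\ jc>\pi,\ 0<\res{jc}<\pi/2\}.
\]
All elements of this set are at least $3$. For $J\subset\mathcal A(c)$, consider the following problem.

\medskip
\noindent$\mathcal P(c,J)$: \emph{find a configuration such that $h_j=0$ for $j\notin J$, $\phi(1)=c$, and $\phi(j)\ge\res{jc}$ for $j\in J$, with equality whenever $h_j>0$.}
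\medskip

Every solution is the configuration of a $c$-admissible potential. Conversely, for an open gap $j$ of a $c$-admissible potential, we have $\res{jc}=\phi(j)<j\phi(1)=jc$ by Proposition \ref{U}. So $j\in\mathcal A(c)$, and the configuration solves $\mathcal P(c,J)$, where $J$ is the set of open gaps.

\begin{proposition}\label{obstacle}
The problem $\mathcal P(c,J)$ has at most one solution. If $J$ is finite, it has exactly one. A solution satisfies
\begin{equation}\label{apriori}
\cot c\le\mu\le\cot\frac c2,\qquad h_j\le\frac{\pi\mu}{\pi-2\res{jc}}\quad(j\in J).
\end{equation}
\end{proposition}

\begin{proof}
Let $(h,\mu)$ and $(\tilde h,\tilde\mu)$ be two solutions, with $\tilde\mu\le\mu$. By Proposition \ref{U}, the difference $U-\tilde U$ is bounded, is non-positive on the two axes, and is subharmonic off the slits of $h$. On the $j$th of these slits,
\[
U=\eta\res{jc}\le\eta\,\tilde\phi(j)\le\tilde U .
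\]
So $U\le\tilde U$ everywhere. In the half-strip $0<\xi<2$ the difference is harmonic. It vanishes on the real axis, and its normal derivative at $\theta=1$ is $\phi(1)-\tilde\phi(1)=0$. By Hopf's lemma and analytic continuation, $U=\tilde U$. Parts (1) and (3) of Proposition \ref{U} now give $\mu=\tilde\mu$ and $h=\tilde h$.

Next we estimate an arbitrary configuration with $h$ supported in $\mathcal A(c)$. Proposition \ref{U} at the tip of a slit gives
\begin{equation}\label{tip}
h_j\,(\pi-2\phi(j))\le\pi\mu .
\end{equation}
Let $U^0$ be the function of the configuration $(0,\mu)$. The difference $U-U^0$ is bounded, superharmonic, and zero on the axes. It is harmonic off the slits, and on a slit it is at most $\frac\pi2\eta\le\frac c2\xi\eta$. Hence $0\le U-U^0\le\frac c2\xi\eta$. Differentiating in $\eta$ at $\theta=1$, we get
\begin{equation}\label{phione}
\arctan(1/\mu)\le\phi(1)\le\arctan(1/\mu)+c/2 .
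\end{equation}
The estimates \eqref{tip} and \eqref{phione} imply \eqref{apriori}.

Let $J$ be finite. Choose $R$ greater than $\pi\cot(c/2)/(\pi-2\res{jc})$ for all $j\in J$, and consider the box $[0,R]^J\times[\cot c,\cot(c/2)]$. Send $(h,\mu)$ to the point of the box nearest to
\[
\big((h_j+\res{jc}-\phi(j))_{j\in J},\ \mu+\phi(1)-c\big).
\]
This map is continuous by Lemma \ref{continuity}, so it has a fixed point by Brouwer's theorem.

At the fixed point, $h_j>0$ implies $\phi(j)\le\res{jc}$, and then $h_j<R$ by \eqref{tip}. So $h_j<R$ for all $j\in J$. Consequently $\phi(j)\ge\res{jc}$, with equality if $h_j>0$. If $\phi(1)>c$, then $\mu=\cot(c/2)$, and if $\phi(1)<c$, then $\mu=\cot c$. Both cases contradict \eqref{phione}. Thus the fixed point is a solution.
\end{proof}

The uniqueness statement proves part (2) of Theorem \ref{classify}.

\begin{proof}[Proof of Theorem \ref{rotation}]
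Let $J\subset\mathcal A(c)$. The configuration $(0,\cot c)$ has $\phi(j)=\arctan(j\tan c)$. So it solves $\mathcal P(c,J)$ exactly when no $k\in J$ satisfies \eqref{ineq}. No other configuration with $h=0$ has $\phi(1)=c$.

A non-circular Gutkin curve gives a solution of some $\mathcal P(c,J)$ with $h\ne0$. By uniqueness, $(0,\cot c)$ is then not a solution, so some $k\in J$ satisfies \eqref{ineq}. Conversely, if $k$ satisfies \eqref{ineq}, then $k\in\mathcal A(c)$, and the solution of $\mathcal P(c,\{k\})$ has $h_k>0$. By part (1) of Theorem \ref{classify}, it yields non-circular Gutkin curves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Let $c=\pi/n$. The function $\tan x/(\pi+x)$ increases on $(0,\pi/2)$. So it suffices to test \eqref{ineq} for the largest integer $k<3n/2$. The condition becomes
\[
\cot\frac\pi{2n}>\frac{3n-1}2\tan\frac\pi n\quad(n\text{ odd}),\qquad
\cot\frac\pi n>\frac{3n-2}2\tan\frac\pi n\quad(n\text{ even}).
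\]
For $n\ge9$, the right sides are less than $\frac{27}2\tan\frac\pi9<5$. The left sides exceed $5$ for odd $n\ge9$ and for even $n\ge16$. Direct evaluation shows that the condition fails for the nine remaining values. The closest cases are $n=7$, where $4.38<4.82$, and $n=14$, where $4.38<4.56$.
\end{proof}

To open further gaps, we need to know that a distant slit has little effect.

\begin{lemma}\label{stable}
Let $J\subset\mathcal A(c)$ be finite, and let $c^{(n)}\to c$. Let either $J_n=J$, or $J_n=J\cup\{k_n\}$ with $k_n\in\mathcal A(c^{(n)})$ and $k_n\to\infty$. Then the solutions of $\mathcal P(c^{(n)},J_n)$ converge termwise to the solution of $\mathcal P(c,J)$.
\end{lemma}

\begin{proof}
For large $n$ we have $J\subset\mathcal A(c^{(n)})$. By \eqref{apriori}, every subsequence has a termwise convergent subsequence, whose limit is supported in $J$. By Lemma \ref{continuity}, the limit solves $\mathcal P(c,J)$, and this solution is unique.
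\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}, part (3)]
For $\eps>0$ and $k_0\ge1$, take the union of the intervals
\[
\Big(\frac{(2n+1)\pi}{2k}-\frac\eps{k^2},\ \frac{(2n+1)\pi}{2k}\Big),\qquad k>k_0 .
\]
It has full measure, by the density argument at the end of Section \ref{sec:exist}. So almost every $c$ has the following property: for each $\eps>0$, there are infinitely many $k$ with $\pi/2-\eps/k<\res{kc}<\pi/2$. Fix such a $c$.

We argue by induction, starting from $h=0$. Suppose that the solution of $\mathcal P(c,J)$ has $h_j>0$ for all $j$ in the finite set $J$. For large $k$, the ray $[E_k^+,\infty)$ lies in $\Sigma$. Its harmonic measure $1-\omega_k$ is at least its harmonic measure in the smaller domain $\C\setminus[E_0,\infty)$, which is
\[
\frac2\pi\arctan\sqrt{\frac{E_0-E}{E_k^+-E_0}}\asymp\frac1k .
\]
Hence there are infinitely many $k\in\mathcal A(c)$ with $\phi(k)<\res{kc}$.

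For such a $k$, the solution of $\mathcal P(c,J\cup\{k\})$ has $h_k>0$. Otherwise it would coincide with the solution of $\mathcal P(c,J)$, which violates $\phi(k)\ge\res{kc}$. By Lemma \ref{stable}, the gaps in $J$ remain open if $k$ is large. So the number of open gaps has increased by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}, part (4)]
Let $I_0\subset(0,\pi/2)$ be any closed interval of positive length, and let $J_0=\emptyset$. We construct nested closed intervals $I_n$ of positive length and strictly increasing finite sets $J_n$ with the following property. For all $c\in I_n$, one has $J_n\subset\mathcal A(c)$, and the solution of $\mathcal P(c,J_n)$ satisfies
\begin{equation}\label{heights}
e^{-\sqrt j}<h_j<2e^{-\sqrt j}\qquad(j\in J_n).
\end{equation}

Given $I_n$ and $J_n$, take $k$ large. By Lemma \ref{stable} and compactness, the solution of $\mathcal P(c,J_n\cup\{k\})$ still satisfies \eqref{heights} for $j\in J_n$, whenever $c\in I_n$ and $k\in\mathcal A(c)$. Also, $I_n$ contains an open interval on which $kc>\pi$ and $\res{kc}$ increases from $0$ to $\pi/2$. On this interval $h_k$ is a continuous function of $c$, by Lemma \ref{stable}. It vanishes when $\res{kc}<c$, because $\phi(k)\ge\phi(1)=c$. It is unbounded as $\res{kc}\to\pi/2$, since otherwise Lemma \ref{continuity} would give a configuration with $\phi(k)\ge\pi/2$. So $h_k$ satisfies \eqref{heights} on some closed subinterval $I_{n+1}$, and we put $J_{n+1}=J_n\cup\{k\}$.

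Let $c\in\bigcap I_n$. A subsequence of the solutions of $\mathcal P(c,J_n)$ converges termwise. In the limit, $e^{-\sqrt j}\le h_j\le2e^{-\sqrt j}$ on the infinite set $\bigcup J_n$, and $h_j=0$ elsewhere. By (H2) and Lemma \ref{continuity}, this is the configuration of a smooth $c$-admissible potential $V$.

If one of its Gutkin curves were analytic, then $V$ would be analytic, and the gap lengths would decay exponentially \cite{Tr}. But $\cosh\pi h_j$ is the maximum of $|\Delta|$ on the $j$th gap, and $\Delta''$ is bounded on $[0,\infty)$. So $h_j=O(E_j^+-E_j^-)$, which contradicts the lower bound on $h_j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASTW} T. Aougab, X. Sun, S. Tabachnikov, Y. Wang, \emph{On curves and polygons with the equiangular chord property}, Pacific J. Math. 274 (2015), 305--324.
\bibitem{BBT} M. Bialy, G. Bor, S. Tabachnikov, \emph{Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation}, Commun. Amer. Math. Soc. 2 (2022); arXiv:2010.02719.
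\bibitem{BMS} M. Bialy, A. Mironov, L. Shalom, \emph{Magnetic billiards: non-integrability for strong magnetic field; Gutkin type examples}, J. Geom. Phys. 154 (2020); arXiv:2001.02119.
\bibitem{Cy} V. Cyr, \emph{A number theoretic question arising in the geometry of plane curves and in billiard dynamics}, Proc. Amer. Math. Soc. 140 (2012), 3035--3040.
\bibitem{Gu} E. Gutkin, \emph{Capillary floating and the billiard ball problem}, J. Math. Fluid Mech. 14 (2012), 363--382.
\bibitem{HW} G. Hardy, E. Wright, \emph{An introduction to the theory of numbers}, 5th ed., Oxford Univ. Press, 1979.
\bibitem{KO} R. Kenyon, A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006), 499--524.
\bibitem{Le} K. Leichtweiss, \emph{Curves of constant width in the non-Euclidean geometry}, Abh. Math. Sem. Univ. Hamburg 75 (2005), 257--284.
\bibitem{Ma} V. Marchenko, \emph{Sturm--Liouville operators and applications}, Birkh\"auser, 1986.
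\bibitem{MO} V. Marchenko, I. Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. 26 (1975), 493--554.
\bibitem{MT} H. McKean, E. Trubowitz, \emph{Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points}, Comm. Pure Appl. Math. 29 (1976), 143--226.
\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.
\bibitem{SY} M. Sodin, P. Yuditskii, \emph{Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum}, Comment. Math. Helv. 70 (1995), 639--658.
\bibitem{Ta} S. Tabachnikov, \emph{Tire track geometry: variations on a theme}, Israel J. Math. 151 (2006), 1--28.
\bibitem{Tr} E. Trubowitz, \emph{The inverse problem for periodic potentials}, Comm. Pure Appl. Math. 30 (1977), 321--337.
\bibitem{VS} A. Veselov, A. Shabat, \emph{Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct. Anal. Appl. 27 (1993), 81--96.
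\bibitem{We} F. Wegner, \emph{Floating bodies of equilibrium in 2D, the tire track problem and electrons in a parabolic magnetic field}, arXiv:physics/0701241.
\end{thebibliography}

\end{document}
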